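\documentclass[12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\LO{\mathrm{LO}}
\def\CO{\mathrm{CO}}
\def\rot{\mathrm{rot}}
\def\e{\varepsilon}

\title{Semiconjugacy classes of circular orderings and positive cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Ba and Clay says that a semiconjugacy class of circular orderings of a group is uncountable or has $2^k$ elements, and describes the group in the second case. We give a short proof. We identify a semiconjugacy class with the set of positive cones of a central extension that contain one fixed, conjugation-invariant subset. After this, the only structure theorem we need is Conrad's theorem on convex jumps. The results of Linnell, Tararin and Clay--Mann--Rivas on which the original proof depends are not assumed.
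\end{abstract}

\maketitle

\section{Introduction}

A \textit{left-ordering} of a group $G$ arranges its elements in a line, and a \textit{circular ordering} arranges them around a circle, in a way that is preserved by left multiplication. The orderings of the two kinds form compact spaces $\LO(G)$ and $\CO(G)$.

Tararin determined the groups for which $\LO(G)$ is finite and nonempty \cite[Theorem 5.2.1]{KM}. That $\LO(G)$ is never countably infinite was shown by Zenkov for locally indicable groups \cite{Ze} and by Linnell in general \cite{Li}. Clay, Mann and Rivas obtained the analogues of both results for $\CO(G)$ \cite{CMR}. Ba and Clay then defined semiconjugacy for circular orderings of arbitrary groups, observed that the left-orderings make up one class, and extended the results of Tararin and Linnell to all classes \cite[Theorem 1.1]{BC}. Our purpose is to give a simpler proof of their theorem. Throughout, ``countable'' includes ``finite''.

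\begin{theorem}
\label{main}
Suppose that $G$ is any group and that $S \subset \CO(G)$ is a countable semiconjugacy class. Then all orderings in $S$ have the same rotation number map $\rho : G \to \R/\Z$, and $\rho$ is a homomorphism. In the short exact sequence
\[ 1 \to \ker\rho \to G \stackrel{\rho}{\longrightarrow} C \to 1, \qquad C = \rho(G), \]
the kernel is a Tararin group $T_k$ of rank $k \geq 0$, and $|S| = 2^k$. Exactly one of the following holds.
\begin{enumerate}
\item No element of $S$ is isolated in $\CO(G)$. If $C$ is finite, then $k \geq 1$ and $C$ acts trivially on $T_k/T_{k-1}$.
\item The space $\CO(G)$ is finite, so every element of $S$ is isolated. Moreover $C \cong \Z/n\Z$ and $G \cong T_k \rtimes \Z/n\Z$. If $k \geq 1$, then $n$ is even and a generator of $\Z/n\Z$ inverts $T_k/T_{k-1}$.
\end{enumerate}
\end{theorem}

The statement in \cite{BC} has $C$ nontrivial in (1), and $n$ even throughout (2). This overlooks two degenerate cases: the left-orderings of a Tararin group such as $\Z$, where $C$ is trivial, and cyclic groups of odd order. Our wording includes these cases and otherwise says the same thing.

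The proof in \cite{BC} characterizes semiconjugacy by two numerical invariants. It uses nets to show that these are continuous, so that $S$ is compact, and a case analysis to show that reordering a convex subgroup does not change them. It then appeals to the theorems of Linnell and Tararin, and to three results of \cite{CMR}: the description of the linear part of an ordering with finite orbit, the absence of isolated circular orderings on infinite abelian groups, and the classification of groups with $\CO(G)$ finite. The last of these relies in turn on Morris's theorem on amenable left-orderable groups \cite{Mo}.

We work instead in a single left-ordered central extension $E$ of $G$, with translation number $\tau$, and show in Proposition \ref{cones} that $S$ is in bijection with
\[ \{ Q \in \LO(E) \mid x \in Q \text{ whenever } \tau(x) > 0 \}. \]
This set is visibly closed and invariant under conjugation, and when $\tau$ is a homomorphism it is visibly a copy of $\LO(\ker \tau)$. So we need neither continuity of rotation numbers nor any theory of convex subgroups, linear parts or Archimedean quotients of circularly ordered groups. We also prove directly what is needed of the classification theorems. Apart from elementary facts, we quote only Conrad's theorem (Theorem \ref{conrad}) and the standard passage between circular orderings and central extensions (Construction \ref{lift}).

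Several of the ideas come from earlier work. Proposition \ref{cones} is a one-sided form of Matsumoto's criterion for semiconjugacy (\cite{Mat}, \cite[Proposition 4.7]{BC}). Translation numbers are studied on the space of left-orderings of a central extension in \cite{BCG}, and quasimorphisms are recovered from order data in \cite{BH}. The finite orbit argument is Linnell's, and Conrad's theorem is applied to the central extension in \cite[Corollary 2.13]{CMR}. Further credits appear beside the arguments concerned.

\subsection{Organization}
Section \ref{background} fixes notation and recalls Conradian orderings. Section \ref{subspaces} describes a semiconjugacy class as a set of positive cones. Section \ref{structure} treats the kernel of the rotation number map and the finiteness of $\CO(G)$, and ends with the proof of Theorem \ref{main}.

\section{Background and notation}
\label{background}

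We identify a left-ordering $<_P$ of a group $\Gamma$ with its \textit{positive cone} $P$, a subsemigroup with $\Gamma = P \sqcup \{id\} \sqcup P^{-1}$. The set $\LO(\Gamma)$ of positive cones is closed in $\{0,1\}^\Gamma$, and $\Gamma$ acts on it by conjugation, by homeomorphisms. An element has the same sign as its positive powers. The convex subgroups of a left-ordering form a chain, and each contains all roots of its elements. The ordering of a convex subgroup may be replaced by any other left-ordering of that subgroup, keeping the signs of the remaining elements.

A \textit{circular ordering} of $G$ is a left-invariant homogeneous cocycle $c : G^3 \to \{0, \pm 1\}$ that vanishes exactly on the triples with a repeated entry. The set $\CO(G)$ of these has the topology of pointwise convergence.

By a \textit{rank one} group we mean a group isomorphic to a nontrivial subgroup of $\Q$. Such a group is locally cyclic, has two left-orderings, and its automorphisms are multiplications by rational scalars. A \textit{Tararin group of rank $k$} is a group $T_k$ with a normal series $\{id\} = T_0 < \dots < T_k$ with rank one factors, such that no $T_{i+1}/T_{i-1}$ is bi-orderable. Choosing an ordering of each factor gives $2^k$ \textit{lexicographic} left-orderings.

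\begin{construction}
\label{ties}
Let $P \in \LO(\Gamma)$, let $\Gamma$ act on $\R$ by increasing maps, and let $s \in \R$. Then
\[ \{ g \mid g(s) > s \} \cup \{ g \in P \mid g(s) = s \} \]
is a positive cone. When $\Gamma$ acts by translations through a homomorphism $\phi : \Gamma \to \R$, we denote this cone by $P[\phi]$.
\end{construction}

A left-ordering is \textit{Conradian} if for all $g, h > id$ there is $n \geq 1$ with $g < hg^n$. The \textit{convex jump} of $g \neq id$ is the pair $(D', D)$, where $D$ is the smallest convex subgroup containing $g$ and $D'$ is the largest one not containing $g$.

\begin{theorem}[Conrad \cite{Co}; see also {\cite[\S 3.2]{DNR}}]
\label{conrad}
For each convex jump $(D', D)$ of a Conradian ordering there is a nondecreasing homomorphism $D \to \R$ with kernel $D'$.
\end{theorem}

We have two sources of Conradian orderings. The first is Linnell's argument \cite{Li}, phrased with minimal sets as in \cite{BC}.

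\begin{lemma}
\label{orbit}
Let $\Gamma$ be a group.
\begin{enumerate}
\item A nonempty, countable, closed, conjugation-invariant subset of $\LO(\Gamma)$ contains a Conradian ordering.
\item If $\Gamma$ is virtually abelian, then all its left-orderings are Conradian.
\end{enumerate}
\end{lemma}
\begin{proof}
A cone $P$ with finite orbit is Conradian. Indeed, given $g, h \in P$, some $g^n$ with $n \geq 1$ normalizes $P$, so $g^{-n}hg^n > id$ and $hg^n > g^n \geq g$.

For (1), take a minimal nonempty closed invariant subset $M$. By Baire's theorem $M$ has an isolated point. Its orbit is open in $M$, hence equals $M$. So $M$ is discrete and compact, hence finite.

For (2), let $A$ be an abelian normal subgroup of finite index $m$. Conjugation by an element of $A$ fixes each $g^m$, so it preserves the sign of each $g$. Thus every orbit is finite.
\end{proof}

\section{Semiconjugacy classes as sets of positive cones}
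\label{subspaces}

\subsection{Lifts and translation numbers}

Let $E$ be a central extension of $G$ by an infinite cyclic group $\langle z \rangle$. The element $z$ is \textit{cofinal} in a left-ordering of $E$ if every element lies between two powers of $z$. An \textit{equivalence} of two such extensions is an isomorphism that matches the generators $z$ and induces the identity on $G$.

\begin{construction}[Zheleva \cite{Zh}; see also {\cite[\S 2]{CMR}}]
\label{lift}
Suppose that $z$ is positive and cofinal in $P \in \LO(E)$. Each $g \in G$ has a unique preimage $\bar g$ with $id \leq_P \bar g <_P z$. For distinct $g_1, g_2, g_3$, let $c_P(g_1,g_2,g_3)$ be the sign of the permutation that sorts $\bar g_1, \bar g_2, \bar g_3$. Then $c_P \in \CO(G)$, and we call $(E,z,P)$ a \textit{lift} of $c_P$. Every circular ordering has a lift.
\end{construction}

A lift of $c$ is unique up to an order-preserving equivalence. This is because its elements are uniquely of the form $\bar g z^m$, the ordering of the elements $\bar g$ is given by $c(id, \cdot, \cdot)$, and $\bar g \bar h$ equals $\overline{gh}z$ if $\overline{gh} <_P \bar g$ and $\overline{gh}$ otherwise. Note also that $P \mapsto c_P$ is continuous where it is defined, since each value of $c_P$ is certified by finitely many inequalities in $E$.

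Given a lift, define $[x]_P \in \Z$ by $z^{[x]_P} \leq_P x <_P z^{[x]_P+1}$. As $z$ is central, $[xy]_P - [x]_P - [y]_P$ is $0$ or $1$. It follows that the \textit{translation number} $\tau_P(x) = \lim_{n \to \infty} [x^n]_P/n$ exists, and that for all $x, y \in E$ and $m, n \in \Z$,
\[ [x]_P \leq \tau_P(x) \leq [x]_P + 1, \qquad \tau_P(x^n z^m) = n\tau_P(x) + m, \qquad \tau_P(yxy^{-1}) = \tau_P(x). \]
The \textit{rotation number map} of $c = c_P$ is $\rot_c(g) = \tau_P(\bar g) \bmod \Z$. A nondecreasing homomorphism $\phi : E \to \R$ with $\phi(z) = 1$ differs from $[\,\cdot\,]_P$ by at most $1$, and therefore equals $\tau_P$.

\subsection{Semiconjugacy}

Write $\widehat{E}_P$ for the Dedekind completion of $(E, <_P)$, with no endpoints adjoined. Left multiplication extends to an order-preserving action of $E$ on $\widehat{E}_P$. The following is \cite[Definition 4.2]{BC}, with the two extensions identified by the equivalence appearing there.

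\begin{definition}
A circular ordering $c$ of $G$ is \emph{semiconjugate} to $d$ if they have lifts $(E,z,P)$ and $(E,z,Q)$ for which there is a nondecreasing $E$-equivariant map $f : \widehat{E}_P \to \widehat{E}_Q$.
\end{definition}

\begin{proposition}
\label{cones}
Let $(E,z,P)$ be a lift of $c$, let $\tau = \tau_P$, and set
\[ X = \{ Q \in \LO(E) \mid x \in Q \text{ whenever } \tau(x) > 0 \}. \]
Then $X$ is closed, conjugation-invariant and contains $P$. For each $Q \in X$, the element $z$ is positive and cofinal and $\tau_Q = \tau$. The map $Q \mapsto c_Q$ is a bijection from $X$ to the semiconjugacy class of $c$.
\end{proposition}
\begin{proof}
Each condition $x \in Q$ is closed, $\tau$ is conjugation-invariant, and $\tau(x) > 0$ implies $x^n >_P id$ for large $n$. This gives the first claim.

Let $Q \in X$ and $m \in \Z$. If $m < \tau(x)$ then $z^m <_Q x$, and if $\tau(x) < m$ then $x <_Q z^m$. Hence $z$ is positive and cofinal, and $[x]_Q \leq \tau(x) \leq [x]_Q + 1$. Applying this to the powers of $x$ gives $\tau_Q = \tau$. It also shows that $|[x]_P - [x]_Q| \leq 1$, so the same sets are bounded above in the two orderings. We may therefore define
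\[ f(\alpha) = \sup\nolimits_Q \{ x \in E \mid x \leq_P \alpha \}. \]
This map is nondecreasing and equivariant, so $c$ is semiconjugate to $c_Q$.

Conversely, let $c$ be semiconjugate to $d$. By uniqueness of lifts there are a lift $(E,z,Q)$ of $d$ and a nondecreasing equivariant $f : \widehat{E}_P \to \widehat{E}_Q$. Choose $\ell$ with $z^{-\ell} \leq_Q f(id) \leq_Q z^{\ell}$. If $\tau(x) > 0$, then $x^n \geq_P z^{2\ell+1}$ for some $n \geq 1$, and so
\[ x^n z^{\ell} \geq_Q x^n f(id) = f(x^n) \geq_Q f(z^{2\ell+1}) = z^{2\ell+1} f(id) \geq_Q z^{\ell+1}. \]
Thus $x \in Q$, which shows that $Q \in X$.

Finally, if $Q, Q' \in X$ and $c_Q = c_{Q'}$, then some equivalence $\theta : E \to E$ takes $Q$ to $Q'$. Hence $\tau(\theta(x)) = \tau_{Q'}(\theta(x)) = \tau_Q(x) = \tau(x)$. Since $\theta(x) \in x\langle z \rangle$, this forces $\theta(x) = x$, and $Q = Q'$.
\end{proof}

\begin{construction}
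\label{lex}
Let $\sigma : G \to \R/\Z$ be a homomorphism and let $R \in \LO(\ker \sigma)$. Set
\[ E_\sigma = \{ (g,r) \in G \times \R \mid \sigma(g) = r \bmod \Z \}, \qquad z = (id, 1), \]
and declare $(g,r)$ positive if $r > 0$, or if $r = 0$ and $g \in R$. Construction \ref{lift} then gives the usual lexicographic circular ordering, which we denote by $c(\sigma, R)$. Its rotation number map is $\sigma$, and its restriction to a subset $F \subset G$ depends only on $\sigma|_F$ and $R$.
\end{construction}

\begin{corollary}
\label{reduction}
If the set $X$ of Proposition \ref{cones} contains a Conradian ordering, then $\rho = \rot_c$ is a homomorphism, and $R \mapsto c(\rho, R)$ is a bijection from $\LO(\ker\rho)$ to the semiconjugacy class of $c$.
\end{corollary}
\begin{proof}
Let $Q \in X$ be Conradian. Theorem \ref{conrad}, applied to the jump of the cofinal element $z$, gives a $Q$-nondecreasing homomorphism $\phi : E \to \R$, which we scale so that $\phi(z) = 1$. So $\tau = \tau_Q = \phi$ is a homomorphism, and hence so is $\rho$. The projection to $G$ and $\tau$ together identify $E$ with $E_\rho$. Then $X$ is the set of cones containing all $(g,r)$ with $r > 0$, and these are exactly the cones of Construction \ref{lex}.
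\end{proof}

\section{Structure of countable semiconjugacy classes}
\label{structure}

\subsection{Groups with countably many left-orderings}

The next proposition combines the theorems of Linnell and Tararin. We prove it in one pass, using the methods of Zenkov and Tararin (see \cite[\S 5.2]{KM}) and Smirnov's affine orderings (see \cite{Ri}).

\begin{proposition}
\label{tararin}
Suppose that $\LO(T)$ is nonempty and countable. Then $T$ has a series of characteristic subgroups $\{id\} = T_0 < \dots < T_k = T$ with rank one factors, such that for $1 \leq i < k$ some element of $T_{i+1}$ acts on $T_i/T_{i-1}$ by a negative scalar. In particular $T$ is a Tararin group of rank $k$. Its only left-orderings are the $2^k$ lexicographic ones.
\end{proposition}
\begin{proof}
By Lemma \ref{orbit} there is a Conradian $P \in \LO(T)$. Given any set of convex jumps $(D',D)$, reversing the signs on the corresponding sets $D \setminus D'$ gives a positive cone. Different sets give different cones, so there are only finitely many jumps. Thus the convex subgroups form a chain $\{id\} = T_0 < \dots < T_k = T$, and each $\LO(T_i)$ is countable.

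\smallskip
\noindent\textbf{Step 1.} \textit{The factors.} Suppose that $\phi, \psi : T_i \to \R$ are linearly independent homomorphisms. The image of $(\phi,\psi)$ contains a lattice of $\R^2$, so it meets every open sector. Hence the cones $(P \cap T_i)[\phi + s\psi]$, for $s \in \R$, are all distinct, which is impossible. So for $i \geq 1$, the space $\mathrm{Hom}(T_i, \R)$ is spanned by the homomorphism of Theorem \ref{conrad}, whose kernel is $T_{i-1}$. Therefore $T_i/T_{i-1}$ has rank one and $T_{i-1}$ is characteristic in $T_i$. It follows that all the $T_i$ are characteristic in $T$.

\smallskip
\noindent\textbf{Step 2.} \textit{The scalars.} Fix $1 \leq i < k$ and a homomorphism $v : T_i \to \Q$ with kernel $T_{i-1}$. Let $\lambda(g)$ be the scalar by which $g \in T_{i+1}$ acts on $T_i/T_{i-1}$. If $\lambda$ were trivial, then $T_{i+1}/T_{i-1}$ would be a central extension of a locally cyclic group. It would then be abelian of rank two, contrary to Step 1. So $\lambda(u) \neq 1$ for some $u \in T_{i+1}$.

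Suppose that $\lambda$ takes only positive values. The function $\beta(g) = v(gug^{-1}u^{-1})$ satisfies $\beta(gh) = \beta(g) + \lambda(g)\beta(h)$, so $g(s) = \lambda(g)s + \beta(g)$ defines an action of $T_{i+1}$ on $\R$ by increasing maps. Here $u$ acts as a dilation about $0$, and $a \in T_i$ acts as translation by $(1-\lambda(u))v(a)$. These translation lengths form a nonzero group invariant under multiplication by $\lambda(u)^{\pm 1}$, so they are dense. Given $s < s'$, some conjugate of $u$ therefore has its fixed point in $(s,s')$, and moves $s$ and $s'$ in opposite directions. So Construction \ref{ties} gives a different ordering of $T_{i+1}$ for each $s \in \R$, a contradiction.

Thus $\lambda$ takes a negative value. Neither ordering of $T_i/T_{i-1}$ is then invariant under $T_{i+1}$, so $T_{i+1}/T_{i-1}$ is not bi-orderable.

\smallskip
\noindent\textbf{Step 3.} \textit{The orderings.} Both left-orderings of $T_1$ are lexicographic. Assume the same for all left-orderings of $T_i$, and let $\prec$ be a left-ordering of $T_{i+1}$. Choose $u \succ id$ with $\lambda(u) < 0$. If $a \in T_i \setminus T_{i-1}$ and $a \succ id$, then $u^{-1}a^{-1}u \succ id$. Hence $a^{-1}u \succ u \succ id$, which gives $a \prec u$. Every element of $T_i$ is bounded above by such an $a$, so $u$ exceeds all of $T_i$. Consequently $au^q \succ id$ for all $a \in T_i$ and $q \geq 1$.

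If $g$ and $u$ have the same sign in the rank one group $T_{i+1}/T_i$, then $g^p = au^q$ for some $a \in T_i$ and $p, q \geq 1$, and so $g \succ id$. Thus $\prec$ is lexicographic.
\end{proof}

\subsection{Groups with finitely many circular orderings}

We begin with a counting lemma.

\begin{lemma}
\label{count}
Let $H$ be a virtually abelian group, let $a_1, \dots, a_k$ be a basis of a free abelian subgroup, and let $\e = (\e_1, \dots, \e_k) : H \to \{\pm 1\}^k$ be a homomorphism. Suppose that
\begin{enumerate}
\item every element of $H$ has a positive power in $\langle a_1, \dots, a_k \rangle$;
\item $h a_i h^{-1} = a_i^{\e_i(h)}$ for all $h \in H$ and all $i$;
\item $\e(H)$ has index at most two in $\{\pm 1\}^k$.
\end{enumerate}
Then $|\LO(H)| \leq 2^k$.
\end{lemma}
\begin{proof}
If $k = 0$, then $H$ is a torsion group and the claim is clear. Let $k \geq 1$ and $P \in \LO(H)$. The largest of the convex subgroups generated by the individual $a_i$ is $H$, by (1). So Lemma \ref{orbit} and Theorem \ref{conrad} give a nonzero nondecreasing homomorphism $\phi : H \to \R$.

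By (1), some $\phi(a_i)$ is nonzero. By (2), this requires $\e_i$ to be trivial, and by (3) at most one $\e_i$ is trivial. Say it is $\e_k$. Then $H' = \ker\phi$ consists of the elements with a positive power in $\langle a_1, \dots, a_{k-1} \rangle$, so it does not depend on $P$. The quotient $H/H'$ has rank one, and $P$ is determined by $P \cap H'$ and the sign of $a_k$.

By (3), $(\e_1, \dots, \e_{k-1})$ maps $H$ onto $\{\pm 1\}^{k-1}$. As $H/H'$ is locally cyclic, the image of $H'$ has index at most two. By induction, $|\LO(H)| \leq 2|\LO(H')| \leq 2^k$.
\end{proof}

The next statement contains the harder implication of \cite[Theorem A]{CMR}. The map $\e$, the element $t$ and the use of $\ker \e$ come from \cite[\S 4]{CMR}. Lemma \ref{count} lets us finish without Morris's theorem.

\begin{proposition}
\label{finite}
Let $T$ be as in Proposition \ref{tararin}, with $k \geq 1$. Suppose that $T$ is normal in $G$, that $G/T \cong \Z/n\Z$ with $n \geq 1$, and that a generator of $G/T$ inverts $T_k/T_{k-1}$. Then $G \cong T \rtimes \Z/n\Z$ and $\CO(G)$ is finite.
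\end{proposition}
\begin{proof}
Let $\e_i(g)$ be the sign of the scalar by which $g \in G$ acts on $T_i/T_{i-1}$, and set $\e = (\e_1, \dots, \e_k)$. For $i < k$, some element of $T_{i+1}$ has $\e_i = -1$, and it has $\e_j = 1$ for all $j > i$. Using these elements to correct signs from the top down, we see that $\e : G \to \{\pm 1\}^k$ is onto, and that $G/T$ is generated by the image of some $t$ with $\e(t) = (-1, \dots, -1)$.

Fix a lexicographic ordering of $T$. If $\e(g) = (-1, \dots, -1)$, then conjugation by $g$ changes the sign of every nontrivial element of $T$, so $g$ commutes with none of them. In particular $t^n = id$, and the extension splits. Conjugation by $t^2$ is an order-preserving bijection of $T$ of finite order, hence the identity. So $t^2$ is central in $G$.

Let $A = T \cap \ker \e$, a torsion-free normal subgroup of finite index in $G$. For $a \in A$, the element $at$ commutes with $(at)^2t^{-2} \in T$, so $(at)^2 = t^2$. That is, $tat^{-1} = a^{-1}$, and hence $A$ is abelian. The finite group $G/A$ acts on $A \otimes \Q \cong \Q^k$ and preserves the flag of subspaces $(A \cap T_i) \otimes \Q$. It acts on the successive quotients by rational roots of unity, that is, by the signs $\e_i$. By Maschke's theorem there are independent $a_1, \dots, a_k \in A$ with $ga_ig^{-1} = a_i^{\e_i(g)}$ for all $g \in G$.

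Now let $d \in \CO(G)$ have lift $(E,z,P)$. If $x, y \in E$ lie over $A$, then $yxy^{-1} = xz^m$ for some $m$, and applying $\tau_P$ gives $m = 0$. So $E$ is virtually abelian. By Lemma \ref{orbit} and Corollary \ref{reduction}, $d = c(\sigma, R)$ for some homomorphism $\sigma : G \to \R/\Z$ and some $R \in \LO(\ker\sigma)$.

Every such $\sigma$ kills the elements $a^2 = ata^{-1}t^{-1}$, for $a \in A$, and these form a subgroup of index at most $2^k$ in $A$. So there are finitely many $\sigma$, each with finite cyclic image. In particular $\e(\ker\sigma)$ has index at most two in $\{\pm 1\}^k$. Lemma \ref{count}, applied to $\ker\sigma$ and the elements $a_i^2$, leaves at most $2^k$ choices of $R$ for each $\sigma$.
\end{proof}

\subsection{The main theorem}

The two perturbations in the following proof are variants of those used for abelian groups in \cite[\S 3]{CMR}.

\begin{proof}[Proof of Theorem \ref{main}]
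By Proposition \ref{cones}, the class $S$ is in bijection with a closed invariant set $X$ of left-orderings, and by Lemma \ref{orbit} one of these is Conradian. Corollary \ref{reduction} then gives a homomorphism $\rho : G \to \R/\Z$ such that $R \mapsto c(\rho,R)$ is a bijection from $\LO(\ker\rho)$ to $S$. So $\rho$ is the rotation number map of every ordering in $S$. By Proposition \ref{tararin}, $\ker\rho$ is a Tararin group $T_k$ and $|S| = 2^k$.

Suppose that $C = \rho(G)$ is finite, hence cyclic of some order $n$. If $k = 0$, then $G \cong C$ and (2) holds. If $k \geq 1$, then a generator of $C$ acts on $T_k/T_{k-1}$ by $\pm 1$. If it acts by $-1$, then $n$ is even and (2) holds by Proposition \ref{finite}. It remains to show that in all other cases no $c = c(\rho,R)$ is isolated.

\smallskip
\noindent\textbf{Case 1.} \textit{$C$ is an infinite torsion group.} Then $C$ is an increasing union of finite cyclic groups. Every automorphism of one extends to the next, and their numbers of automorphisms are unbounded, so $\mathrm{Aut}(C)$ is infinite. Given a finite $F \subset G$, some automorphism $\alpha \neq id$ therefore fixes the finite characteristic subgroup $\langle \rho(F) \rangle$ pointwise. The ordering $c(\alpha \circ \rho, R)$ agrees with $c$ on $F$ and has a different rotation number map.

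\smallskip
\noindent\textbf{Case 2.} \textit{Either $C$ is not a torsion group, or $C$ is finite, $k \geq 1$ and $C$ acts trivially on $T_k/T_{k-1}$.} Since $\Q$ is divisible, there is a nonzero homomorphism $\psi : G \to \Q$ with $\psi \geq 0$ on $R$. In the first situation, take one that factors through $C$. In the second, $G/T_{k-1}$ is a central extension of a cyclic group, hence abelian, and we extend to it an embedding $T_k/T_{k-1} \to \Q$ that is increasing for the ordering induced by $R$.

Let $(E_\rho, z, P)$ be the lift of $c$ from Construction \ref{lex}. For $s > 0$, set
\[ \phi_s(g,r) = r + s\psi(g), \qquad P_s = P[\phi_s]. \]
Since $\phi_s(z) = 1$, the element $z$ is positive and cofinal in $P_s$, and $\tau_{P_s} = \phi_s$. If $(g,r) \in P$, then either $r > 0$, or $r = 0$ and $\psi(g) \geq 0$. Either way $(g,r) \in P_s$ for all small $s$. So $P_s \to P$, and hence $c_{P_s} \to c$, as $s \to 0$. The rotation number map of $c_{P_s}$ is $\rho + s\psi \bmod \Z$, which differs from $\rho$ for all small $s > 0$. Thus $c$ is not isolated.
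\end{proof}

\end{document}
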